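\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Baryon condensation in the SQCD Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Veneziano limit of the Hilbert series of ${\cal N}=1$
$SU(N_c)$ SQCD for independent quark and antiquark fugacities. The free energy
is given by elementary functions in parametric form. A mesonic phase is
separated from a phase with condensed baryons by two critical lines, on which
the free energy has a singularity $\delta^2/\log(1/\delta)$. The known third
order transition is the cusp where these lines meet. We also find the series
with relative error $\mO(1/N_c)$ in both phases and on the critical lines. The
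proofs use a maximum principle for the sigma form of Painlev\'e VI.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Hilbert series of a supersymmetric gauge theory counts holomorphic gauge
invariant operators according to their global charges. In ${\cal N}=1$ SQCD
with gauge group $SU(N_c)$ and $N_f$ flavors, these operators are generated by
mesons, baryons and antibaryons. The unrefined series $g(t,\tilde t)$ has one
fugacity for quarks and one for antiquarks, and it is elementary for
$N_f\le N_c$ \cite{Gray,CM}. We study it for $N_f>N_c$ in the Veneziano limit,
where $N_c\to\infty$ with $r=N_f/N_c$ fixed.

Jokela, J\"arvinen and Keski-Vakkuri \cite{JJK} treated this limit by a
log-gas method. For $U(N_c)$ they found the free energy and a third order
transition of Gross--Witten--Wadia type \cite{GWW} at $t\tilde t=(2r-1)^{-2}$.
They argued that for $t=\tilde t$ the logarithm of the $SU(N_c)$ series differs
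from it by an undetermined term of order one. They also observed that the
argument can fail for $t\ne\tilde t$, where the first baryonic correction of
\cite{CM} may grow exponentially, and they left that case open. The sequel
\cite{CJJM} treats orthogonal and symplectic groups with one fugacity. Up to a
simple factor, the $U(N_c)$ series is a distribution function of geometric last
passage percolation \cite{Johansson}. In that setting Byun, Charlier,
Moreillon and Simm \cite{BCMS} recently obtained its asymptotics through the
constant term. As far as we know this is the sharpest earlier result. It
concerns only the sector of zero baryon number.

Related $SU(N)$ integrals arise in gauge theories at finite density. They have
been studied by complex saddle points \cite{HHM,HKM,MA} and by extremizing over
the baryon number \cite{BCV,BCVY,PL}. In particular, \cite{BCV} showed that the
large $N$ limits of $U(N)$ and $SU(N)$ can differ at nonzero chemical
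potential. The closest models are those of \cite{BCVY,PL,MA}, in which the
determinants of our integrand occur to positive powers. We make no claims about
these models.

We also sum over baryon number. Each sector is a Toeplitz determinant with a
winding number, which can be of order $N_c$. The integrand is then complex, so
a log-gas estimate is not directly available. Such determinants are known to be
tau functions of Painlev\'e VI \cite{FW,FVA}. The new step is to observe that
positivity of the Hilbert series gives the sigma form of this equation a
maximum principle. This bounds the error of the planar approximation at every
finite $N_c$, and it controls the next order as well.

In Section~\ref{sec:exact} we set up the differential equation, solve its
planar limit and prove the bound at finite $N_c$. In Section~\ref{sec:ven} we
take the Veneziano limit and sum over the sectors. The appendices contain the
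derivation of the equation, the explicit integrations and the error estimates.
Our results are the following.
\begin{itemize}
\item Fixed baryon number $k$
\begin{itemize}
\item The planar free energy is given in closed form by \eqref{sinh},
\eqref{ell} and \eqref{Ldef}. Its error is monotone in the fugacity and lies
between two explicit constants, for all $N_f>N_c$ and all $k$, see
\eqref{bound}.
\item Including the genus one term \eqref{ellone} reduces the error to
$\mO(N_c^{-2})$, see \eqref{sharp}. The case $k=0$ recovers the constant term
of \cite{BCMS} for a square lattice.
\end{itemize}
\item The full $SU(N_c)$ series
\begin{itemize}
\item Eq.~\eqref{global} gives $\log g$ up to $\mO(\log N_c)$ for all
$0<t,\tilde t<1$.
\item Baryons condense beyond the critical lines \eqref{muc}. The singularity
there is \eqref{order}. The third order transition survives only at
$t=\tilde t$.
\item Eq.~\eqref{theta} gives $g$ with relative error $\mO(1/N_c)$ in the
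condensed phase. It contains a theta function, and it determines the order one
term left open in \cite{JJK}, see \eqref{ratio}.
\item Eq.~\eqref{onset} gives the same accuracy in the mesonic phase and on
the critical lines, where the baryon number rises in unit steps.
\end{itemize}
\end{itemize}
At the cusp itself, and in the crossover between the ranges of \eqref{theta}
and \eqref{onset}, we prove only \eqref{global}.

\section{Hilbert series and Painlev\'e VI}\label{sec:exact}

\subsection{Hilbert series}

We write $N=N_c$, $F=N_f$ and $m=F-N\ge1$, and set
\begin{equation}
 t=e^{-s+\mu},\qquad \tilde t=e^{-s-\mu},\qquad q=t\tilde t=e^{-2s},
 \qquad x=\coth s .
\end{equation}
The series converges for $|\mu|<s$, and $\mu$ is the baryon chemical potential
per quark. Let $f_j$ be the Fourier coefficients of
$f(z)=(1-e^{-s}z)^{-F}(1-e^{-s}/z)^{-F}$, and let
$D_n^k=\det(f_{k+i-j})_{i,j=1}^n$ with $D_0^k=1$. We use two formulas from
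\cite{CM,JJK}:
\begin{align}
 g(t,\tilde t)&=\sum_{k\in\mathbb Z}e^{N\mu k}I_k(s),\qquad
 I_k=I_{-k}=D_N^k, \label{sum}\\
 D_n^k&=\sum_{\lambda}d_\lambda\,d_{\lambda+|k|^n}\,
 e^{-s(2|\lambda|+n|k|)},\qquad 1\le n\le F. \label{schur}
\end{align}
Here $\lambda$ runs over partitions with at most $n$ parts, and
$\lambda+|k|^n$ is obtained by adding $|k|$ to each of the $n$ parts. The
number $d_\lambda$ is the dimension of the corresponding representation of
$U(F)$. The term $I_0$ is the $U(N)$ series. Until Section~\ref{sec:phase} we
take $k\ge0$.

All the determinants \eqref{schur} are positive. The Desnanot--Jacobi identity
therefore gives
\begin{equation}\label{nudef}
 \nu(s)\equiv1-\frac{I_{k+1}I_{k-1}}{I_k^2}
 =\frac{D_{N+1}^kD_{N-1}^k}{(D_N^k)^2}\in(0,1).
\end{equation}
In particular, the terms of \eqref{sum} form a log-concave sequence.

As $s\to\infty$ we have $I_k\sim b_ke^{-Nks}$. By Weyl's dimension formula,
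\begin{equation}
 b_k=d_{k^N}=\frac{G(N+1)\,G(m+1)\,G(k+1)\,G(F+k+1)}
 {G(F+1)\,G(N+k+1)\,G(m+k+1)},
\end{equation}
where $G$ is the Barnes function. Define $\gamma(0)=0$ and
\begin{equation}
 \gamma(n)=\log G(n+1)-\frac{n^2}2\log n+\frac{3n^2}4-\frac n2\log2\pi .
\end{equation}
Then $\gamma(n)=\zeta'(-1)-\frac1{12}\log n+\mO(n^{-2})$ \cite{DLMF}. We split
$\log b_k=\beta(k)+E(k)$, where
\begin{align}
 2\beta(k)={}&N^2\log N+m^2\log m+k^2\log k+(F+k)^2\log(F+k)\nonumber\\
 &-F^2\log F-(N+k)^2\log(N+k)-(m+k)^2\log(m+k),\\
 E(k)={}&\gamma(N)+\gamma(m)+\gamma(k)+\gamma(F+k)
 -\gamma(F)-\gamma(N+k)-\gamma(m+k).
\end{align}

\subsection{The differential equation}

Introduce the normalized sector
\begin{equation}\label{Jdef}
 J_k(s)=b_m^{-1}\,e^{mNs}(1-q)^{N(F+m)}I_k(s)
\end{equation}
and the functions
\begin{equation}\label{Omega}
 v(\nu)=m^2+(k^2-m^2)\nu,\qquad
 \Omega(\nu)=\sqrt{\frac{\nu(1-\nu)(F^2-v)}{v}} .
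\end{equation}
Subscripts $s$ and $x$ denote derivatives. Appendix~\ref{app:ode} shows that
there is a real function $\omega(s)$ such that
\begin{equation}\label{system}
 \partial_s\log J_k=(k^2-m^2)(x\nu-\omega),\qquad
 \omega_s=x\nu_s,\qquad
 \omega^2=\Omega(\nu)^2+\frac{\nu_s^2}{4v}.
\end{equation}
The first equation shows that $J_m$ is constant, and the limit $s\to\infty$
gives $J_m=1$. In the rest of this subsection $k\ne m$. Put
$\sigma=x\nu-\omega$. The second equation then reads $\sigma_x=\nu$, so that
\begin{equation}\label{variance}
 \partial_s^2\log I_k=\frac{F^2-v}{\sinh^2s}.
\end{equation}
The left side is positive by \eqref{schur}. Hence $\nu(s)$ stays in the
interval $\mD=\{0<\nu<1,\ v<F^2\}$, on which $\Omega>0$.

We need the boundary values. From $I_k\sim b_ke^{-Nks}$ we get
\begin{equation}\label{infty}
 \sigma\to-\frac N{k+m},\qquad
 \nu\to\nu_\infty\equiv\frac{Nm}{(N+k)(m+k)}\qquad(s\to\infty).
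\end{equation}
For $s\to0$, write $I_k$ as an integral over eigenvalues $z_a=e^{isu_a}$ of a
unitary matrix. After a power of $s$ is removed, the integrand is dominated by
a multiple of $\Delta(u)^2\prod_a(1+u_a^2)^{-F}$, where $\Delta$ is the
Vandermonde determinant. This function is integrable. The only dependence on
$k$ is the factor $\prod_az_a^k$, which tends to one. Thus $I_k/I_m\to1$, that
is, $J_k(0)=1$. Since $I_k$ is rational in $e^{-s}$, the function $\sigma$ is
analytic at $s=0$, and $\nu=-\sigma_s\sinh^2s=\mO(s^2)$. The last equation in
\eqref{system} now gives $\omega(0)=0$, and so $\sigma(0)=0$.

For $s>0$ the function $\omega$ cannot vanish, since $\omega^2\ge\Omega^2$. By
\eqref{infty} it is positive. We arrive at
\begin{equation}\label{sigmaform}
 \sigma=\mF[\sigma],\qquad
 \mF[\varphi]\equiv x\varphi_x-
 \sqrt{\Omega(\varphi_x)^2+\frac{(\partial_s\varphi_x)^2}{4v(\varphi_x)}} .
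\end{equation}
This is a sigma form of Painlev\'e VI, with the branch of the root fixed.

\subsection{The planar solution}\label{sec:planar}

When $F$, $m$ and $k$ are scaled together, $\Omega$ is unchanged and $v$ grows
like $N^2$. The planar limit drops the last term under the root in
\eqref{sigmaform}. In this subsection $F>m>0$ and $k\ge0$ may be real.

We first note that $\Omega''<0$ on $\mD$. Indeed,
\begin{equation}
 \Omega^2=(1-\nu)\Big[\frac{F^2\nu}{v}-\nu\Big]
 =\nu\Big[\frac{F^2(1-\nu)}{v}-(1-\nu)\Big].
\end{equation}
The first bracket has a negative second derivative for $k>m$, and the second
one does for $0<k<m$. So $\Omega$ is the geometric mean of a positive linear
function and a positive strictly concave one. For $k=0$ and $k=m$ it is the
geometric mean of two linear functions that are not proportional.

Define
\begin{equation}\label{sigmazero}
 \sigma_0(x)=\min_{\nu\in\overline{\mD}}\,[x\nu-\Omega(\nu)],
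\end{equation}
and let $\nu_0$ be the unique minimizer. Then $\sigma_0$ is $C^1$ and
$\partial_x\sigma_0=\nu_0$. Substitution gives
\begin{equation}\label{Ominf}
 v(\nu_\infty)=\frac{Fmk}{N+k},\qquad
 \Omega(\nu_\infty)=\frac{N(F+k)}{(N+k)(m+k)},
\end{equation}
and $\Omega'(\nu_\infty)=1$ if $k>0$. For $k>0$, therefore, $\nu_0$ is the
solution of $\Omega'(\nu_0)=x$, and it increases from $0$ to $\nu_\infty$ as
$s$ runs from $0$ to $\infty$. For $k=0$ one finds
\begin{equation}\label{kzero}
 \nu_0=\min\Big\{1,\ \frac{F^2-m^2}{m^2}\sinh^2\frac s2\Big\}.
\end{equation}
This reaches $1$ at $s=s_c\equiv\log(2r-1)$, the critical point of \cite{JJK}.
In all cases $\sigma_0$ has the same limits as $\sigma$ at $s=0$ and
$s=\infty$.

The planar approximations to $\log J_k$ and $\log I_k$ are
\begin{align}
 \ell(k,s)&=(k^2-m^2)\int_0^s\sigma_0\,ds',\\
 L(k,s)&=\beta(m)-mNs-N(F+m)\log(1-q)+\ell(k,s). \label{Ldef}
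\end{align}
Both are homogeneous of degree two in $(F,m,k)$. The integral is done in
Appendix~\ref{app:int}. For signs $\epsilon,\eta=\pm1$ let
\begin{equation}
 \alpha_{\epsilon\eta}=1+\nu_0\,
 \frac{(\epsilon k-m)(m+\epsilon k+\eta F)}{m(m+\eta F)},
\end{equation}
and put $v=v(\nu_0)$. Whenever $\nu_0<1$ we have
\begin{align}
 \sinh^2s={}&\frac{4\nu_0(1-\nu_0)(F^2-v)\,v^3}
 {m^4(F^2-m^2)^2\prod_{\epsilon,\eta}\alpha_{\epsilon\eta}},\label{sinh}\\
 2\ell={}&(k^2-m^2)\log(1-\nu_0)+(F^2-m^2)\log\frac{F^2-v}{F^2-m^2}
 -3m^2\log\frac v{m^2}\nonumber\\
 &+\sum_{\epsilon,\eta}(m+\epsilon k)(m+\eta F)\log\alpha_{\epsilon\eta},
 \label{ell}\\
 \partial_k\ell={}&k\log(1-\nu_0)
 +\frac12\sum_{\epsilon,\eta}\epsilon\,(m+\eta F)\log\alpha_{\epsilon\eta}.
 \label{chem}
\end{align}
The derivative $\partial_k$ is always taken at fixed $s$. The same appendix
shows that
\begin{equation}\label{Linf}
 \lim_{s\to\infty}\,[L(k,s)+Nks]=\beta(k).
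\end{equation}
For $k=0$ we recover the two $U(N)$ phases of \cite{JJK}:
\begin{equation}\label{Lzero}
 L(0,s)=\begin{cases}
 \beta(m)+\frac12N^2s-N(F+m)\log(2-2e^{-s}),& s\le s_c,\\[2pt]
 -F^2\log(1-q),& s\ge s_c .
 \end{cases}
\end{equation}

\subsection{A bound at finite $N_c$}

Let $k\ne m$. The difference $\sigma-\sigma_0$ vanishes at $s=0$ and at
$s=\infty$. If it had a positive maximum, then at that point we would have
$\nu=\nu_0$, and \eqref{sigmaform} would give
$\sigma\le x\nu_0-\Omega(\nu_0)=\sigma_0$. This is a contradiction, so
\begin{equation}\label{onesided}
 \sigma\le\sigma_0\qquad\text{for all } s>0 .
\end{equation}
Now $\partial_s(\log I_k-L)=(k^2-m^2)(\sigma-\sigma_0)$. The limits of
$\log I_k-L$ are $E(m)$ at $s=0$, because $J_k(0)=1$, and $E(k)$ at
$s=\infty$, by \eqref{Linf}. For $k=m$ the difference is constant. We have
proved the following statement.

\emph{For all integers $F>N\ge1$ and $k\ge0$, the function
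$\log I_k(s)-L(k,s)$ is monotone in $s$, and}
\begin{equation}\label{bound}
 \min\{E(m),E(k)\}\le\log I_k(s)-L(k,s)\le\max\{E(m),E(k)\}.
\end{equation}
Both bounds are attained as limits, and they are $\mO(\log(F+k))$ with an
absolute constant. For $k\neq m$ we also obtain the identity
\begin{equation}\label{Lone}
 \int_0^\infty|\sigma-\sigma_0|\,ds=\frac{|E(k)-E(m)|}{|k^2-m^2|}.
\end{equation}

\section{Hilbert series in the Veneziano limit}\label{sec:ven}

From now on $N\to\infty$ with $r=F/N$ in a compact subset of $(1,\infty)$. All
estimates are uniform in $r$. We write $\kappa=k/N$.

\subsection{Sectors of fixed baryon number}

Expanding the root in \eqref{sigmaform} suggests the correction
\begin{equation}\label{sigmaone}
 \sigma_1=-\frac{(\partial_s\nu_0)^2}{8v(\nu_0)\,\Omega(\nu_0)} .
\end{equation}
Its integral is computed in Appendix~\ref{app:int}:
\begin{equation}\label{ellone}
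 \ell_1(k,s)\equiv(k^2-m^2)\int_0^s\sigma_1\,ds'
 =-\frac1{24}\log\frac{-4v^3\,\Omega^3\,\Omega''}{m^2(F^2-m^2)^2}
 \bigg|_{\nu=\nu_0}.
\end{equation}
Appendix~\ref{app:sharp} proves that this is the true correction.

\emph{Uniformly on compact subsets of
$\{r>1,\ \kappa\ge0,\ s>0\}\setminus\{\kappa=0,\ s\ge s_c\}$,}
\begin{equation}\label{sharp}
 \log I_k=L(k,s)+\frac1{12}\log\frac{2F^2}{Nm(F+m)}+\zeta'(-1)
 +\ell_1(k,s)+\mO(N^{-2}).
\end{equation}
The second and third terms are the expansion of $E(m)$. For $k=0$ we get
$\ell_1=-\frac18\log(1-\nu_0)$, in agreement with \cite{BCMS}. As another
check, for $k>0$ the limit of \eqref{ellone} at $s=\infty$ is
$-\frac1{12}\log\frac{2Fk(F+k)}{(F+m)(N+k)(m+k)}$. This is the leading term of
$E(k)-E(m)$, as \eqref{bound} requires.

We can now find the curvature of $\ell$ in $k$. Fix rational $r$ and
$\kappa>0$ with $\kappa\ne r-1$, and let $N\to\infty$. By \eqref{nudef},
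$\log(1-\nu)$ is the second difference of $\log I_k$, so by \eqref{sharp} it
tends to $\partial_k^2\ell$. Appendix~\ref{app:est} shows that $\sigma$ is
concave in $x$ and converges to $\sigma_0$. Hence $\nu\to\nu_0$. By
continuity in $r$ and $\kappa$,
\begin{equation}\label{curv}
 \partial_k^2\ell=\log(1-\nu_0)<0\qquad\text{whenever }\nu_0<1 .
\end{equation}

\subsection{The phase diagram}\label{sec:phase}

Define
\begin{equation}
 y(s)=\sqrt{F^2+m^2-2Fm\coth s}=\sqrt{\frac{N^2-(F+m)^2q}{1-q}}
 \qquad(s\ge s_c),
\end{equation}
and let $\mu_c(s)=0$ for $s\le s_c$. For $s\ge s_c$ let
\begin{equation}\label{muc}
 \mu_c(s)=\frac1N\int_{s_c}^sy\,ds'
 =\artanh\frac yN-(2r-1)\artanh\frac y{F+m}.
\end{equation}
Appendix~\ref{app:lim} shows that $-\partial_k\ell$ tends to $N\mu_c$ as
$k\to0^+$ and to $Ns$ as $k\to\infty$. By \eqref{curv} it increases in
between. Consequently
\begin{equation}
 \Phi(k)=N\mu k+L(|k|,s),\qquad k\in\mathbb R,
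\end{equation}
is strictly concave, and for $|\mu|<s$ it has a unique maximizer $k_*$. This
maximizer is zero if $|\mu|\le\mu_c$. Otherwise it has the sign of $\mu$ and is
fixed by
\begin{equation}\label{gap}
 -\partial_k\ell(|k_*|,s)=N|\mu| .
\end{equation}
The ratio $k_*/N$ is a continuous function of $(r,s,\mu)$.

By \eqref{bound}, the $k$th term of \eqref{sum} equals
$\exp[\Phi(k)+\mO(\log(F+|k|))]$. Rounding $k_*$ to an integer costs at most
$\mO(\log N)$, because for $k>0$
\[
 0>\partial_k^2\ell\ge\log(1-\nu_\infty)=\log\frac{k(F+k)}{(N+k)(m+k)} .
\]
When $|k|$ exceeds a suitable multiple of $N$, the function $\Phi$ decreases
at a rate proportional to $N$. Only $\mO(N)$ terms therefore matter.

\emph{Uniformly for $(t,\tilde t)$ in compact subsets of $(0,1)^2$,}
\begin{equation}\label{global}
 \log g(t,\tilde t)=N^2\mathsf f+\mO(\log N),\qquad
 \mathsf f(r,s,\mu)\equiv\frac{\Phi(k_*)}{N^2}.
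\end{equation}
There are two phases.

\paragraph{The mesonic phase.} This is the region $s>s_c$, $|\mu|<\mu_c(s)$.
Here $k_*=0$ and $\mathsf f=-r^2\log(1-t\tilde t)$, which is the free energy of
$F^2$ unconstrained mesons. The function $-\mu_c$ coincides with the saddle
point exponent of the first baryonic correction in Appendix~D of \cite{JJK}. So
the phase ends exactly where that correction ceases to be small.

\paragraph{The condensed phase.} This is the open region where $|\mu|>\mu_c(s)$
or $s<s_c$. The baryon number $k_*$ is of order $N$ unless $\mu=0$. Given $k>0$
and $0<\nu_0<\nu_\infty$, Eq.~\eqref{sinh} gives $s$, Eqs.~\eqref{chem} and
\eqref{gap} give $|\mu|$, and Eqs.~\eqref{Ldef} and \eqref{ell} give
$\mathsf f$. This is the solution in parametric form. By \eqref{curv} and the
implicit function theorem, $\mathsf f$ is real analytic in the whole region.
This includes the segment $\mu=0$, $s<s_c$, which is the gapped phase of
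\cite{JJK}, because there $\ell$ is an analytic function of $k^2$.

\medskip
To find the order of the transition, fix $s>s_c$ and let
$\delta=|\mu|-\mu_c\to0^+$. Appendix~\ref{app:lim} gives
\begin{equation}\label{smallk}
 1-\nu_0=\frac{kF}{my}\,\big(1+\mO(\kappa)\big)\qquad(\kappa\to0).
\end{equation}
Integrating \eqref{curv} turns \eqref{gap} into
$\delta=\kappa_*\log(1/\kappa_*)+\mO(\kappa_*)$, where $\kappa_*=|k_*|/N$.
Since $\partial_\delta\mathsf f=\kappa_*$ and
$\partial_\delta\kappa_*=-1/\log(1-\nu_0)$, we obtain
\begin{equation}\label{order}
 \mathsf f+r^2\log(1-q)\sim\frac{\delta^2}{2\log(1/\delta)},\qquad
 \partial_\mu^2\mathsf f\sim\frac1{\log(1/\delta)} .
\end{equation}
The baryon susceptibility is continuous, but it is not H\"older continuous, so
the third derivative of $\mathsf f$ is unbounded.

By \eqref{muc}, $\mu_c$ increases from $0$ to $\infty$ and starts as
$(s-s_c)^{3/2}$. The lines $\mu=\pm\mu_c(s)$ thus meet in a cusp at
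$t=\tilde t=1/(2r-1)$. For each fixed $\mu\ne0$ there is exactly one transition
in $s$, and it lies on one of these lines. The third order transition of
\cite{JJK} occurs only on the diagonal, which passes through the cusp.

\subsection{The series in the condensed phase}

On a compact subset of the condensed phase, \eqref{sharp} applies to all $k$
with $|k-k_*|\le N^{1/4}$. Let $\nu_*$ be the value of $\nu_0$ at $|k_*|$.
Taylor's theorem and \eqref{curv} give
\begin{multline*}
 \Phi(k)+\ell_1(|k|,s)=\Phi(k_*)+\ell_1(|k_*|,s)\\
 +\tfrac12(k-k_*)^2\log(1-\nu_*)+\mO\Big(\frac{1+|k-k_*|^3}N\Big).
\end{multline*}
At the edges of this window the terms of \eqref{sum} are smaller than the
largest one by a factor $e^{-c\sqrt N}$, with $c>0$. Beyond the edges they
decrease geometrically, by log-concavity. We can therefore sum.

\emph{Uniformly on compact subsets of the condensed phase,}
\begin{multline}\label{theta}
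 g(t,\tilde t)=e^{\zeta'(-1)}\Big(\frac{2F^2}{Nm(F+m)}\Big)^{1/12}
 e^{N^2\mathsf f+\ell_1(|k_*|,s)}\\
 \times\sum_{n\in\mathbb Z}(1-\nu_*)^{(n-k_*)^2/2}\,\big(1+\mO(N^{-1})\big).
\end{multline}
The baryon number has a discrete Gaussian distribution of finite width. The
theta function depends on the fractional part of $k_*$, so in general it
oscillates with $N$. The mechanism is the one found for filling fractions of
multi-cut matrix models in \cite{BDE}.

For $t=\tilde t>1/(2r-1)$ we have $k_*=0$. Dividing by \eqref{sharp} at $k=0$
and using \eqref{kzero} gives
\begin{equation}\label{ratio}
 \frac{g_{SU(N_c)}(t,t)}{g_{U(N_c)}(t,t)}
 =\sum_{n\in\mathbb Z}\Big(1-\frac{2r-1}{(r-1)^2}\,
 \frac{(1-t)^2}{4t}\Big)^{n^2/2}+\mO(N_c^{-1}).
\end{equation}
The expression in parentheses is $\cos^2(\tau_c/2)$, where $\pm\tau_c$ are the
edges of the log-gas in \cite{JJK}.

\subsection{The mesonic phase and the onset of condensation}

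Let $s$ lie in a compact subset of $(s_c,\infty)$, and let $k\ge1$ be fixed.
Appendix~\ref{app:fixed} shows that $\log I_k=L+E(k)+\mO(N^{-1})$, and
$E(k)=\gamma(k)+\mO(N^{-1})$. Integrating \eqref{curv} twice with the help of
\eqref{smallk} gives
\[
 L(k,s)=-F^2\log(1-q)-N\mu_ck+\frac{k^2}2\log\frac{kF}{my}-\frac{3k^2}4
 +\mO(N^{-1}).
\]
Together these yield
\begin{equation}\label{fixedk}
 I_k=\frac{c_k\,e^{-N\mu_ck}}{(1-q)^{F^2}}\,\big(1+\mO(N^{-1})\big),\qquad
 c_k=\frac{G(k+1)}{(2\pi)^{k/2}}\Big(\frac F{my}\Big)^{k^2/2}.
\end{equation}

For $k=0$, Eq.~\eqref{variance} becomes
\[
 \partial_s^2\log\big[(1-q)^{F^2}I_0\big]=-\frac{m^2(I_1/I_0)^2}{\sinh^2s}.
\]
The ratio $I_1/I_0=\sqrt{1-\nu}$ decreases in $s$, by
Appendix~\ref{app:comp}. It is $\mO(N^Ce^{-N\mu_c})$ for some constant $C$, by
\eqref{fixedk}, \eqref{Lzero} and \eqref{bound}. Integrating twice from
$s=\infty$ shows that \eqref{fixedk} also holds for $k=0$, with an
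exponentially small error.

Now suppose $|\mu|\le\mu_c+A\log N/N$ for a fixed $A\ge0$, and fix an integer
$K\ge A+1$. The ratio of the terms $K+1$ and $K$ in \eqref{sum} is
$\mO(N^{A-K-1/2})$, and the same holds for $-K-1$ and $-K$. Log-concavity
bounds the remaining terms by geometric series.

\emph{Uniformly in this range of $s$ and $\mu$,}
\begin{equation}\label{onset}
 g(t,\tilde t)=\frac{1+\mO(N^{-1})}{(1-t\tilde t)^{F^2}}
 \sum_{|k|\le K}c_{|k|}\,e^{N(\mu k-\mu_c|k|)} .
\end{equation}
Inside the mesonic phase the same argument shows that $(1-t\tilde t)^{F^2}g-1$
is exponentially small. For $\mu=\mu_c+a\log N/N$ with $a>0$, the term $k\ge0$
is of order $N^{ak-k^2/2}$. If $a$ is not a half-integer, the baryon number
therefore equals the integer nearest to $a$ with probability tending to one.
The staircase and the logarithm in \eqref{order} are analogous to the birth of
a cut in Hermitian matrix models \cite{Eynard}.

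\appendix

\section{Derivation of the differential equation}\label{app:ode}

We use the matrix of orthogonal polynomials of \cite{FIK} and its Schlesinger
equations \cite{JM}. Let $a_1=e^{-s}$, $a_2=e^s$ and
\[
 W(z)=z^{-N-k}f(z)=z^{m-k}(z-a_1)^{-F}(1-z/a_2)^{-F}.
\]
Up to a constant, $I_k=\oint\Delta(z)^2\prod_{a=1}^NW(z_a)\,dz_a$, with all
contours on the unit circle. Denote normalized averages by
$\langle\cdot\rangle$, and put $T=\langle\sum_az_a\rangle$ and
$S_j=\langle\sum_aa_j/(z_a-a_j)\rangle$. Integration by parts with the vector
fields $\sum_az_a\partial_a$ and $\sum_az_a^2\partial_a$ gives
\[
 F(S_1+S_2)=-N(F+k),\qquad (m+k)T=-2FN\cosh s-F(a_1S_1+a_2S_2).
\]
Also
\begin{equation}\label{Ws}
 \partial_s\log W=F-\frac{Fa_1}{z-a_1}+\frac{Fa_2}{z-a_2},
\end{equation}
so that $\partial_s\log I_k=NF+F(S_2-S_1)$. Eliminating $S_1$ and $S_2$ and
using \eqref{Jdef}, we find
\begin{equation}\label{ward}
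 \partial_s\log J_k=(m+k)\Big(Nx-\frac T{\sinh s}\Big).
\end{equation}

Let $\pi(z)=\langle\prod_a(z-z_a)\rangle$. This monic polynomial is orthogonal
to $1,\dots,z^{N-1}$ with respect to $W\,dz$. Let $p$ be the polynomial of
degree less than $N$ with $\frac1{2\pi i}\oint p\,z^jW\,dz=\delta_{j,N-1}$ for
$0\le j<N$. It exists because $D_N^k\ne0$. Set
\[
 Y(z)=\begin{pmatrix}\pi&\mathcal C\pi\\ p&\mathcal Cp\end{pmatrix},\qquad
 \mathcal Cp(z)=\frac1{2\pi i}\oint\frac{p(\zeta)W(\zeta)}{z-\zeta}\,d\zeta .
\]
With $n_\infty=\mathrm{diag}(1,-1)$ we have
$Y=(1+Y_1/z+\cdots)z^{Nn_\infty}$ at infinity, where $(Y_1)_{11}=-T$. The jump
of $Y$ across the circle is unipotent, so $\det Y=1$. By Cramer's rule,
$Y_{12}(0)=-D^k_{N+1}/D^k_N$ and $Y_{21}(0)=D^k_{N-1}/D^k_N$.

For traceless matrices write $X\cdot Z=\frac12\mathrm{tr}\,XZ$. Let
$n(z)=Yn_\infty Y^{-1}$, $n_0=n(0)$ and $n_j=n(a_j)$. These are real and of
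unit length, and
\[
 n_0\cdot n_\infty=1+2Y_{12}(0)Y_{21}(0)=1-2\nu .
\]
The matrix $\Psi=YW^{n_\infty/2}$ has a constant jump. Its logarithmic
derivatives are therefore rational, and their poles and values at infinity give
\begin{align*}
 \mathcal A&\equiv\Psi_z\Psi^{-1}
 =\frac{(m-k)n_0}{2z}-\frac{Fn_1}{2(z-a_1)}-\frac{Fn_2}{2(z-a_2)},\\
 \mathcal B&\equiv\Psi_s\Psi^{-1}
 =\frac F2n_\infty-\frac{Fa_1n_1}{2(z-a_1)}+\frac{Fa_2n_2}{2(z-a_2)}.
\end{align*}
Put $P=\frac F2(n_1+n_2)$ and $R=\frac F2(n_2-n_1)$. We compare this form of
$\mathcal A$ with $Y_zY^{-1}+\frac12(W_z/W)\,n$ at infinity. The order
$z^{-1}$, and the $n_\infty$ component of the order $z^{-2}$, give
\begin{equation}\label{PT}
 2P=(m-k)n_0+(m+k)n_\infty,\qquad
 T=F\cosh s-(P\cosh s+R\sinh s)\cdot n_\infty .
\end{equation}
Thus $P\cdot P=v$ and $P\cdot n_\infty=m+(k-m)\nu$. Since $n_1$ and $n_2$ are
unit vectors, $P\cdot R=0$ and $R\cdot R=F^2-v$. Define $\omega$ by
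$R\cdot n_0=-(k+m)\omega$. Then $P\cdot R=0$ gives
$R\cdot n_\infty=-(k-m)\omega$. Inserting \eqref{PT} in \eqref{ward} proves the
first equation of \eqref{system}.

Next we use $n_z=[\mathcal A,n]$ and $n_s=[\mathcal B,n]$. At $z=0$,
\[
 \partial_sn_0=[\tfrac F2n_\infty-R,\,n_0],\qquad\text{so}\qquad
 2\nu_s=[R,n_0]\cdot n_\infty .
\]
The square of this triple product is $-4$ times the Gram determinant of
$R,n_0,n_\infty$. That determinant equals $4\nu(1-\nu)(F^2-v)-4v\omega^2$. This
proves the third equation of \eqref{system}.

Finally, evaluating $[\mathcal B-a_1\mathcal A,n]$ at $a_1$ and
$[\mathcal B+a_2\mathcal A,n]$ at $a_2$ gives
\begin{align*}
 2\partial_sn_1&=[Fn_\infty-(m-k)n_0-Fxn_2,\,n_1],\\
 2\partial_sn_2&=[Fn_\infty+(m-k)n_0-Fxn_1,\,n_2].
\end{align*}
Hence $R_s=\frac F2[n_\infty,R]+\frac{m-k}2[n_0,P]-x[P,R]$, and
\[
 \partial_s(R\cdot n_0)=-x[P,R]\cdot n_0=-(m+k)\,x\nu_s .
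\]
This is the second equation of \eqref{system}.

\section{Integration of the planar solution}\label{app:int}

\subsection{Closed formulas}

We take $F,m,k$ generic and use $v=v(\nu_0)$ as the variable. The remaining
cases with $\nu_0<1$ follow by continuity. Let $e_1,e_2,e_3$ be the elementary
symmetric polynomials in $F^2,m^2,k^2$, and put $w=(k^2-m^2)\Omega$. With
primes now denoting $d/dv$, we have $x=w'$ and
\[
 U\equiv w^2=\frac{(v-F^2)(v-m^2)(v-k^2)}v=v^2-e_1v+e_2-\frac{e_3}v .
\]
Differentiation gives two quartic polynomials,
\begin{align*}
 \Pi&\equiv4v^4U(x^2-1)=(e_1^2-4e_2)v^4+8e_3v^3-2e_1e_3v^2+e_3^2,\\
 Q&\equiv4v^4w^3w''=(4e_2-e_1^2)v^4-12e_3v^3+6e_1e_3v^2-4e_2e_3v+3e_3^2 .
\end{align*}
They satisfy $Q-vQ'=3\Pi$. At the zeros of $U$ we have $\Pi=-Q=v^4U'^2$. The
roots of $\Pi$ are
\[
 v_{\epsilon\eta}=-\frac{\epsilon\eta Fmk}{m+\epsilon k+\eta F},
\]
which are the zeros of the $\alpha_{\epsilon\eta}$. Hence
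$\Pi=m^4(F^2-m^2)^2(k^2-m^2)^2\prod\alpha_{\epsilon\eta}$, which is
\eqref{sinh}. At the root $v_{++}$,
\begin{equation}\label{root}
 \frac{U'}2=v+Fm+Fk+mk=\frac{(F+m)(F+k)(m+k)}{F+m+k}.
\end{equation}
The values at the other roots follow from $k\to\epsilon k$ and $F\to\eta F$.
The root $v_{--}$ corresponds to $\nu_\infty$. For $0\le\nu_0<\nu_\infty$ we
have $x>1$, so all $\alpha_{\epsilon\eta}$ are positive.

From $ds=dx/(1-x^2)$ we get $ds/dv=-Q/(w\Pi)$. Moreover
$\partial_s\ell=x(v-m^2)-w$, and this expression is stationary in $v$ at fixed
$x$. Thus
\begin{equation}\label{ellks}
 \partial_s\partial_k\ell=-\frac{kw}{k^2-v}=-\frac{k\,\Omega(\nu_0)}{1-\nu_0}.
\end{equation}
It follows that
\[
 \frac{d\ell}{dv}=\Big(1-\frac{(v-m^2)U'}{2U}\Big)\frac Q\Pi,\qquad
 \frac{d(\partial_k\ell)}{dv}=\frac{kQ}{(k^2-v)\Pi}.
\]
Both are rational functions with simple poles, and both vanish at infinity.

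The first has residues $\frac12(k^2-m^2)$, $\frac12(F^2-m^2)$ and $-\frac32m^2$
at $v=k^2$, $F^2$ and $0$. At a root of $\Pi$ we have $x=\pm1$, and $ds$ has
residue $-x/2$. The residue of $d\ell$ there is
$\frac12(m^2-v+U'/2)=\frac12(m+\epsilon k)(m+\eta F)$, by \eqref{root}.

The second has residue $k$ at $v=k^2$. At $v_{\epsilon\eta}$ its residue is
$kU'/(4(k^2-v))=\frac12\epsilon(m+\eta F)$. Integrating from $v=m^2$, where
$s=0$, proves \eqref{ell} and \eqref{chem}.

For the genus one term, $\partial_s\ell_1=-v_s^2/(8vw)$. Therefore
\[
 \frac{d\ell_1}{dv}=\frac\Pi{8vQ}=\frac1{24}\Big(\frac1v-\frac{Q'}Q\Big),
\]
and integration gives \eqref{ellone}.

For $k>0$ and $s\to\infty$ we have the limits
\begin{gather*}
 1-\nu_0\to\frac{k(F+k)}{(N+k)(m+k)},\qquad
 \frac{F^2-v}{F^2-m^2}\to\frac{F(F+k)}{(N+k)(F+m)},\\
 \frac v{m^2}\to\frac{Fk}{m(N+k)},\qquad
 \alpha_{++}\to\frac{2Fk(F+k)}{(F+m)(m+k)(N+k)},\\
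 \alpha_{+-}\to\frac{2Fk}{(m+k)(N+k)},\qquad
 \alpha_{-+}\to\frac{2Fk}{(F+m)(N+k)} .
\end{gather*}
Eq.~\eqref{sinh} then gives $e^{2s}\alpha_{--}\to2Fk(F+k)/(N+k)^3$.
Substituting in \eqref{ell} and collecting the logarithms yields
$\ell+N(k-m)s\to\beta(k)-\beta(m)$, which is \eqref{Linf}.

For $k=0$, Eq.~\eqref{kzero} gives $\ell=(F^2-m^2)\log\cosh(s/2)$ for
$s\le s_c$, and $\partial_s\ell=Fm-m^2x$ for $s\ge s_c$. Since
$e^{s_c}=(F+m)/N$, this gives \eqref{Lzero}, and hence \eqref{Linf} for $k=0$.

\subsection{Small and large baryon number}\label{app:lim}

For $0<k<m$ the equation $x=w'$ reads
\[
 2x=\sqrt U\,\Big[\frac1{F^2-v}+\frac1{m^2-v}-\frac{k^2}{v(v-k^2)}\Big].
\]
Substitute $v=kFm/\hat y$. The equation becomes
$2Fmx=F^2+m^2-\hat y^2+\mO(\kappa N^2)$, with a remainder analytic in $\kappa$
and $\hat y/N$. Let $x$ lie in a compact subset of $[1,\coth s_c)$. The
implicit function theorem gives a solution $\hat y=y\,(1+\mO(\kappa))$,
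analytic in $\kappa$ and $x$. By uniqueness this solution describes $\nu_0$.
Since $1-\nu_0=(v-k^2)/(m^2-k^2)$, we obtain \eqref{smallk} together with
\begin{equation}\label{nux}
 \partial_x\nu_0=\mO(\kappa),
\end{equation}
uniformly in such $x$.

By \eqref{ellks}, $-\partial_k\ell=\int_0^sy_k\,ds'$ with
$y_k=k\Omega(\nu_0)/(1-\nu_0)$. As $\Omega$ increases on $(0,\nu_\infty)$,
Eq.~\eqref{Ominf} gives $0<y_k<N$. We may thus take limits under the integral.

As $\kappa\to0$, the expansion above gives $y_k\to y$ for $s'>s_c$. For
$s'<s_c$ the value $\nu_0$ stays away from $1$, and $y_k\to0$. Hence
$-\partial_k\ell\to N\mu_c$. The closed form in \eqref{muc} follows from
$ds=y\,dy\,[(N^2-y^2)^{-1}-((F+m)^2-y^2)^{-1}]$.

As $\kappa\to\infty$ we have $\nu_0\le\nu_\infty=\mO(\kappa^{-2})$. Also
$0\le\sigma_0+N/(k+m)\le(x-1)\nu_\infty$, because $\partial_x\sigma_0=\nu_0$.
So $k\Omega(\nu_0)=k(x\nu_0-\sigma_0)\to N$, and $-\partial_k\ell\to Ns$.

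\section{Error estimates}\label{app:est}

For $k=m$ we have $J_m=1$ and $\ell=\ell_1=0$, so there is nothing to prove. We
assume $k\ne m$. For $\kappa$ bounded, \eqref{Lone} gives
\begin{equation}\label{apriori}
 \int_0^\infty|\sigma-\sigma_0|\,ds=\mO(N^{-2}\log N).
\end{equation}
Indeed, for $k\le m/2$ the numerator in \eqref{Lone} is $\mO(\log N)$, and for
$k\ge m/2$ it is $\mO(|k-m|/N)$.

\subsection{The comparison principle}\label{app:comp}

We first show that $\nu_s\ge0$. The function $\nu$ is analytic and not
constant. We may therefore differentiate the last equation of \eqref{system}
and divide by $\nu_s$, which gives
\[
 \nu_{ss}=4v\,(x\omega-\Omega\Omega')+\frac{(k^2-m^2)\nu_s^2}{2v}.
\]
At a critical point of $\nu$ this reduces to
$\nu_{ss}=4v\Omega\,(x-\Omega'(\nu))$.

Recall that $\nu(0)=0$. If $\nu$ were not monotone, it would have a first local
maximum $s_1$, where $\Omega'(\nu(s_1))\ge x(s_1)>1$. This implies
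$\nu(s_1)<\nu_\infty$, an inequality that is automatic for $k=0$. Since
$\nu\to\nu_\infty$, there is a next local minimum $s_2>s_1$, with
$\nu(s_2)<\nu(s_1)$. At that point
\[
 \Omega'(\nu(s_2))\le x(s_2)<x(s_1)\le\Omega'(\nu(s_1)),
\]
which contradicts $\Omega''<0$. Thus $\nu_s\ge0$, or equivalently
$\sigma_{xx}\le0$.

Now let $\varphi$ be a $C^2$ function. At an interior local minimum of
$\sigma-\varphi$ we have $\varphi_x=\sigma_x$ and
$\varphi_{xx}\le\sigma_{xx}\le0$. Hence
$|\partial_s\sigma_x|\le|\partial_s\varphi_x|$, and \eqref{sigmaform} gives
\begin{equation}\label{cmin}
 \sigma\ge\mF[\varphi]\qquad\text{at a local minimum of }\sigma-\varphi .
\end{equation}
At an interior local maximum $\sigma_{xx}\le\varphi_{xx}$. Therefore
\begin{equation}\label{cmax}
 \sigma\le\mF[\varphi]\qquad\text{at a local maximum of }\sigma-\varphi
 \text{ where }\varphi_{xx}\le0 .
\end{equation}

\subsection{Proof of Eq.~\eqref{sharp}}\label{app:sharp}

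Let $s_0$ be the point at which \eqref{sharp} is to be proved. By compactness
there is a fixed $h>0$ such that $\nu_0$ stays away from the right end of $\mD$
for $0\le s\le s_0+3h$. All estimates below are uniform on this interval.

The equation for $\nu_0$ can be written as $\Omega'(\nu_0)^{-2}=\tanh^2s$. Its
left side is analytic in $\nu_0$ with a positive derivative, also at
$\nu_0=0$. So $\nu_0$ is an even analytic function of $s$, and
\[
 \nu_0\asymp s^2,\qquad\partial_s\nu_0\asymp s,\qquad
 \Omega\asymp s,\qquad\Omega''=\mO(s^{-3}),\qquad v\asymp N^2 .
\]
It follows that $N^2\sigma_1$ is an odd analytic function of $s$ with bounded
derivatives.

Put $\Delta\sigma=\sigma-\sigma_0-\sigma_1$. Suppose that
$|\Delta\sigma(S)|\le\theta$ at some $S\in[h,s_0+3h]$, where
$N^{-2}\le\theta=o(1)$. We claim that then
\begin{equation}\label{step}
 \Delta\sigma=\mO(\theta^2)\qquad\text{on }(0,S-h].
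\end{equation}

Choose a smooth function $\chi\ge0$ with bounded derivatives, such that
$\chi=0$ on $[0,S-h]$ and $\chi(S)=1$. Set
$\varphi^\pm=\sigma_0+\sigma_1\pm\theta\chi$. Since
$\partial_x=-\sinh^2s\,\partial_s$, we have
\[
 \varphi^\pm_x=\nu_0+\mO(\theta s^2),\qquad
 \partial_s\varphi^\pm_x=(1+\mO(\theta))\,\partial_s\nu_0 .
\]
In particular $\varphi^\pm_{xx}<0$ for large $N$. The point $\nu_0$ is
stationary for $x\nu-\Omega(\nu)$, so
$x\varphi^\pm_x-\Omega(\varphi^\pm_x)=\sigma_0+\mO(\theta^2s)$. Expanding the
root in \eqref{sigmaform} adds $\sigma_1(1+\mO(\theta))$. Altogether,
\[
 \mF[\varphi^\pm]=\sigma_0+\sigma_1+\mO(\theta^2).
\]
The function $\sigma-\varphi^+$ vanishes at $0$ and is nonpositive at $S$. A
positive maximum is therefore interior, and by \eqref{cmax} it is at most
$\mO(\theta^2)$. In the same way \eqref{cmin} gives
$\sigma-\varphi^-\ge-\mO(\theta^2)$. This proves \eqref{step}.

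By \eqref{apriori} we can start at some $S\in[s_0+2h,s_0+3h]$ with
$\theta=\mO(N^{-2}\log N)$. Then \eqref{step} gives
$|\Delta\sigma(s_0+h)|\le N^{-2}$ for large $N$. A second application, with
$S=s_0+h$ and $\theta=N^{-2}$, gives $\Delta\sigma=\mO(N^{-4})$ on $(0,s_0]$.
We multiply by $k^2-m^2$, integrate, and use $J_k(0)=1$. The result is
$\log J_k=\ell+\ell_1+\mO(N^{-2})$, which is \eqref{sharp}.

\subsection{Fixed $k$ and $s>s_c$}\label{app:fixed}

Let $k\ge1$ be fixed and let $s_0\ge s_c+3h$, with $h>0$ fixed. By
\eqref{apriori} there is a point $S\in[s_c+h,s_c+2h]$ at which
$|\sigma-\sigma_0|\le\theta$, with $\theta=\mO(N^{-2}\log N)$. On $s\ge S$
consider
\[
 \varphi=\sigma_0-BN^{-3}(x-1)-\theta\chi .
\]
Here $\chi\ge0$ is smooth with bounded derivatives, $\chi(S)=1$, and $\chi=0$
for $s\ge S+h$. The constant $B>0$ is chosen below. The difference
$\sigma-\varphi$ is nonnegative at $S$ and tends to zero at infinity.

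Suppose that it has a negative minimum. At that point $\varphi_x=\nu$, and
\eqref{cmin} and \eqref{sigmazero} give
\[
 \sigma\ge\sigma_0-\frac{(\partial_s\varphi_x)^2}{8v(\nu)\,\Omega(\nu)} .
\]
We estimate the three factors. By \eqref{nux},
$\partial_s\varphi_x=(x-1)\,\mO(N^{-1})$. Since $\nu\le\nu_\infty$ and $k<m$,
we have $v\ge Fmk/(N+k)$, which is of order $N$. Finally
$\nu=\varphi_x=1-o(1)$ and $(1-\nu)/v=(1-k^2/v)/(m^2-k^2)$, so $\Omega$ is
bounded away from zero.

For large $N$ it follows that $\sigma\ge\sigma_0-CN^{-3}(x-1)^2$ at the
minimum, with $C$ independent of $B$. If $B\ge C\coth s_c$, this gives
$\sigma\ge\varphi$ there, a contradiction. Together with \eqref{onesided} we
have shown that
\[
 -BN^{-3}(x-1)\le\sigma-\sigma_0\le0\qquad(s\ge s_0).
\]
The function $x-1$ is integrable at $s=\infty$, where $\log I_k-L$ tends to
$E(k)$. Multiplying by $k^2-m^2$ and integrating from $s_0$ to $\infty$ gives
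$\log I_k=L+E(k)+\mO(N^{-1})$ at $s_0$.

\end{document}
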